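\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Hp}{\mathbb H^+}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}\ }

\title{On Finite-Time Boundary Collisions in Point-Vortex Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether point vortices can reach the boundary of a planar domain in finite time. Yang recently proved that three vortices in the upper half-plane cannot. We extend this result to four vortices with arbitrary nonzero circulations, and we show that it fails for every $N\ge6$. More precisely, we construct six vortices that converge to a prescribed boundary point at the rate $\sqrt{T-t}$, in the half-plane or in any smooth bounded simply connected domain. The collision is driven by a very small dipole that bounces infinitely often between the other vortices. The same method gives five vortices in the plane with a finite-time singularity at which two trajectories have no limit. For boundary approach in the half-plane, only $N=5$ remains undecided.
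\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Point Vortices and Interior Collapse}

Point vortices describe a planar ideal fluid whose vorticity is a finite sum of Dirac masses. Their equations of motion can break down in finite time. Three vortices in the plane may spiral self-similarly into a point \cite{Grobli,Aref}, and such collapses persist in the interior of domains and on surfaces \cite{GP,DKK,Y1,Y2}.

If no nonempty subset of the circulations has sum zero, every trajectory in the plane has a limit at the singular time \cite{DG,Zb}. Whether this hypothesis can be removed is stated as an open question in \cite{DGI}. Zbarsky \cite[Section 3]{Zb} suggested that a repeatedly scattered dipole might give a counterexample.

\subsection{Collisions with the Boundary}

A boundary allows a second kind of singularity, for which no example has been known.

\begin{problem}[\cite{DGI,Y1}]\label{prob}
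Can a point vortex reach the boundary of the domain in finite time?
\end{problem}

The previous results are all negative. In smooth bounded domains, almost every solution is global \cite{Don}. Donati, Godard-Cadillac and Iftimie \cite{DGI} excluded boundary approach in the half-plane and the disk when all circulations have one sign. For arbitrary signs, Yang excluded it for $N\le3$ vortices in the half-plane \cite{Y1} and in the quadrant \cite{Y2}.

\subsection{Main Results and Organization of the Paper}

\paragraph{Boundary non-collision for four vortices.}
For four vortices in $\Hp=\{\Ima z>0\}$ with arbitrary nonzero circulations, all heights have a positive lower bound on every finite interval of existence (Theorem~\ref{thm:four}). No boundedness or convergence of the trajectories is assumed.

\paragraph{Boundary collision for six or more vortices.}
The answer to Problem~\ref{prob} is yes for every $N\ge6$ (Theorem~\ref{thm:six}). For example, six vortices with circulations
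\[
(14,\ 14,\ -27,\ -1,\ 1,\ -1)
\]
can all converge in finite time to any prescribed boundary point of the half-plane, or of any smooth bounded simply connected domain.

The last two vortices form a tiny, fast dipole. It bounces between the fourth vortex and a cluster formed by the first three. Its average pressure cancels the direct interaction that would otherwise lift them off the wall, and they approach the boundary point along two rays. Energy is conserved because the first two vortices form a pair that shrinks much faster. At each bounce we choose which member of the cluster is hit, and these choices control the shrinking.

\paragraph{A singularity without limiting positions.}
The construction also gives five vortices in the plane whose trajectories do not all converge at the singular time (Theorem~\ref{thm:five}). This confirms Zbarsky's suggestion and answers the question from \cite{DGI} recalled above.

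\medskip
We do not decide whether five vortices can reach the boundary of the half-plane.

Several ideas come from earlier work. The ratio of horizontal separation to height in Lemma~\ref{lem:split} is due to Yang \cite{Y1}, and Lemma~\ref{lem:flux} adapts \cite[Lemma 9]{Zb}. Dipole scattering by one vortex is classical; see \cite{Aref,AGO}. A fast shuttling particle drives the non-collision singularities of celestial mechanics \cite{MM,Xia}, and energy transfer by switching between fast motions appears in \cite{GT}.

Section~\ref{sec:pre} fixes the equations. Section~\ref{sec:four} treats four vortices. Section~\ref{sec:six}, which is independent of it, contains the constructions. The appendix proves the scattering lemma used there.

\section{Preliminaries}\label{sec:pre}

\subsection{The equations of motion}

Let $\Omega$ be $\mathbb C$, $\Hp$, or a smooth bounded simply connected domain. Write its Green's function as $\frac1{2\pi}(-\log|z-z'|+g(z,z'))$, with $g=0$ for $\mathbb C$. We identify vectors with complex numbers and put $K=-i\nabla_zg$. After rescaling time to remove the factor $2\pi$, vortices $z_k=x_k+iy_k$ with circulations $\Gamma_k\ne0$ satisfy
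\begin{equation}\label{eq:pv}
\dot z_k=\sum_{j\ne k}\frac{i\Gamma_j}{\bar z_k-\bar z_j}+\sum_j\Gamma_jK(z_k,z_j).
\end{equation}
A solution consists of distinct points of $\Omega$. It conserves
\[
H=-\sum_{j<k}\Gamma_j\Gamma_k\log|z_j-z_k|+\frac12\sum_{j,k}\Gamma_j\Gamma_kg(z_j,z_k).
\]
The curves $-\overline{z_k(T-t)}$ solve \eqref{eq:pv} in the mirror image of $\Omega$, with the same circulations.

In $\Hp$ we have $g=\log|z-\bar z'|$ and $K=-i/(\bar z-z')$. The vortices and their images $(\bar z_k,-\Gamma_k)$ then form a planar system, and
\begin{equation}\label{eq:y}
\dot y_k=\sum_{j\ne k}\Gamma_j\frac{4(x_k-x_j)y_jy_k}{|z_k-z_j|^2|z_k-\bar z_j|^2}.
\end{equation}
The $j$th term is at most $4|\Gamma_j|y_k|z_k-z_j|^{-2}$ in modulus. In $\sum_{k\in A}\Gamma_k\dot y_k$, the terms internal to a set $A$ cancel. In particular $P=\sum_k\Gamma_ky_k$ is conserved.

\subsection{The regular part near the boundary}

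The function $K$ is harmonic in each variable, and $|K(z,z')|\le1/\operatorname{dist}(z,\partial\Omega)$ by the maximum principle. Its derivatives of order $m$ are therefore $O(\delta^{-1-m})$ when both points are at distance at least $\delta$ from $\partial\Omega$.

Suppose that $0\in\partial\Omega$, with inner normal $i$. There is a conformal map $\Phi:\Omega\to\Hp$ that is smooth up to the boundary near $0$, with $\Phi(z)=z+O(|z|^2)$ (Kellogg--Warschawski; see \cite[Chapter 3]{Po}). We have
\[
g(z,z')=\log|\Phi(z)-\overline{\Phi(z')}|-\log\Big|\frac{\Phi(z)-\Phi(z')}{z-z'}\Big|.
\]
Hence, if $|z|,|z'|,\Ima z,\Ima z'$ are all comparable to a small $\rho$,
\begin{equation}\label{eq:flat}
g(z,z')=\log\rho+O(1),\qquad K(z,z')=-\frac{i}{\bar z-z'}+O(1).
\end{equation}
Both $g$ and $K$ are bounded if one point is near $0$ and the other lies in a compact subset of $\Omega$.

\section{Finite-time boundary non-collision for four point vortices}\label{sec:four}

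\begin{theorem}[Boundary non-collision]\label{thm:four}
Let $z_1,\dots,z_4$ solve \eqref{eq:pv} in $\Hp$ on $[0,T)$, $T<\infty$, with arbitrary nonzero circulations. Then
\[
\inf_{0\le t<T}y_j(t)>0,\qquad j=1,\dots,4.
\]
\end{theorem}

Throughout this section we assume that one of these infima is zero, and we derive a contradiction. Constants may depend on the solution and on $T$.

\subsection{Clusters and the energy across scales}

For a nonempty $A\subset\cN=\{1,2,3,4\}$, let $\Gamma_A$ be its total circulation and $r_A$ its diameter. Let $D_A$ be the least among the number $1$, the heights of the vortices in $A$, and their distances to the vortices outside $A$. Write $D_j=D_{\{j\}}$. Fix a small $\epsilon\in(0,1/20)$ depending only on the circulations. We use the following terms.
\begin{itemize}
\item $A$ is \emph{tight} if $r_A\le\epsilon D_A$, and \emph{neutral} if $\Gamma_A=0$.
\item A \emph{core} is a tight non-neutral set with at least two elements.
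\item The configuration is \emph{split} if $\cN$ is the disjoint union of two tight non-neutral sets.
\end{itemize}
Two tight sets are nested or disjoint. A splitting is therefore unique, and it is constant on any time interval on which the configuration is split.

Let $m=\min_jD_j$. All velocities are $O(1/m)$, so $m^2$ is Lipschitz. Our assumption thus gives $m(t)\to0$ as $t\to T$.

\begin{lemma}[Energy across scales]\label{lem:energy}
Let $\omega_t=\sum_j\Gamma_j(\delta_{z_j}-\delta_{\bar z_j})$. For $\phi\in C^2$,
\begin{equation}\label{eq:weak}
\Big|\frac d{dt}\int\phi\,d\omega_t\Big|\le C\|D^2\phi\|_\infty .
\end{equation}
Moreover, uniformly on $[0,T)$,
\begin{equation}\label{eq:E}
\sum_{A\text{ core}}\Gamma_A^2\log\frac{D_A}{r_A}=\sum_{j}\Gamma_j^2\log\frac1{D_j}+O(1).
\end{equation}
\end{lemma}

\begin{proof}
Denote the eight vortices and images by $(\zeta_a,\gamma_a)$, and put $r_{ab}=|\zeta_a-\zeta_b|$. The derivative in \eqref{eq:weak} equals
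\[
\sum_{a<b}\gamma_a\gamma_b\,(\nabla\phi(\zeta_a)-\nabla\phi(\zeta_b))\cdot\frac{i}{\bar\zeta_a-\bar\zeta_b},
\]
which proves the bound. Since $\sum\gamma_a=0$, it follows that $|\hat\omega_t(k)|\le C(|k|+|k|^2)$.

We have $\int_1^\infty(e^{-r^2/\rho^2}-1)\,d\rho/\rho=-\log_+r+O(1)$. Hence
\[
-\sum_{a,b}\gamma_a\gamma_b\log_+r_{ab}
=\frac1{4\pi}\int_1^\infty\!\rho\int_{\mathbb R^2}|\hat\omega_t(k)|^2e^{-\rho^2|k|^2/4}\,dk\,d\rho+O(1)=O(1).
\]
Subtracting this from $4H=-\sum_{a\ne b}\gamma_a\gamma_b\log r_{ab}$ gives
\[
\int_0^1\sum_{a\ne b}\gamma_a\gamma_b\mathbf 1_{r_{ab}<\rho}\,\frac{d\rho}\rho=O(1).
\]
Outside a set of scales of bounded $d\rho/\rho$-measure, the interval $[\epsilon\rho/4,4\rho/\epsilon]$ contains neither $1$ nor any $r_{ab}$. For such $\rho$, the relation $r_{ab}<\rho$ is an equivalence relation. A class meeting both half-planes is symmetric, so its circulation is zero. The other classes are the tight sets with $r_A<\rho<D_A$ and their images. The integrand is thus
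\[
2\sum_{A\text{ tight}}\Gamma_A^2\mathbf 1_{r_A<\rho<D_A}-2\sum_j\Gamma_j^2,
\]
and integration gives \eqref{eq:E}.
\end{proof}

\begin{lemma}[Non-split configurations]\label{lem:pair}
Consider times close to $T$ at which the configuration is not split and the term $A=\cN$ in \eqref{eq:E} is absent or bounded by a fixed constant. At these times there is exactly one core $A\ne\cN$. It consists of two vortices of the same sign,
\[
r_A\le CD_A^2,\qquad\text{and}\qquad D_A/r_A\to\infty\ \text{ as }t\to T.
\]
\end{lemma}

\begin{proof}
A core with three elements, or two disjoint cores, would split the configuration. The right side of \eqref{eq:E} tends to infinity. So there is exactly one core $A\neq\cN$, say $A=\{1,2\}$, and $D_A/r_A\to\infty$. In particular $r_A\to0$. Since $D_1=D_2=r_A$, \eqref{eq:E} gives
\[
2\Gamma_1\Gamma_2\log\frac1{r_A}\ge(\Gamma_1+\Gamma_2)^2\log\frac1{D_A}-C.
\]
This forces $\Gamma_1\Gamma_2>0$. Now use $(\Gamma_1+\Gamma_2)^2\ge4\Gamma_1\Gamma_2$ and $D_A\le1$.
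\end{proof}

\begin{lemma}[Energy flux into a pair]\label{lem:flux}
Let $\{1,2\}$ be tight with $\Gamma_1\Gamma_2>0$, and put $r=r_{\{1,2\}}$, $D=D_{\{1,2\}}$. Replace the pair by one vortex of circulation $\Gamma_1+\Gamma_2$ at its center of vorticity $z_0$. Then $z_0,z_3,z_4$ obey the three-vortex equations up to errors $O(r^2/D^3)$, and their Hamiltonian $\tilde H$ satisfies
\[
\tilde H=H+\Gamma_1\Gamma_2\log r+O(r/D),\qquad \Big|\frac{d\tilde H}{dt}\Big|\le C\frac{r^2}{D^4}.
\]
\end{lemma}

\begin{proof}
The first two claims follow from Taylor's formula at $z_0$ and $\bar z_0$, where the linear terms cancel. The errors at $z_3,z_4,\bar z_3,\bar z_4$ are values of a single field. This field has Lipschitz constant $Cr^2/D^4$ outside the discs of radius $D/2$ about $z_0$ and $\bar z_0$. Hence the errors at any two of the six points differ by at most $Cr^2/D^4$ times the distance between those points. The function $\tilde H$ is a linear combination of the logarithms of these distances, and it is conserved when the errors vanish.
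\end{proof}

\subsection{The case without concentration}

In this subsection we assume that
\begin{equation}\label{eq:NC}
\Gamma_\cN=0\qquad\text{or}\qquad\inf_{0\le t<T}r_\cN/D_\cN>0.
\end{equation}
The term $A=\cN$ in \eqref{eq:E} is then bounded.

\begin{lemma}[Two clusters]\label{lem:split}
On a time interval on which the configuration is split into $A$ and $B$, the quantities $D_A$ and $D_B$ vary by at most a constant factor, independent of the interval.
\end{lemma}

\begin{proof}
Let $z_A,z_B$ be the centers of vorticity, and put $R=|z_A-z_B|$. Then $\Gamma_Ay_A+\Gamma_By_B=P$.

\step{Case 1: $P\ne0$.}
There is $c>0$ such that $y_A\le c$ implies $y_B\ge4c$. In that case $|\dot y_A|\le Cy_A$ by \eqref{eq:y}. Thus $\min(y_A,1)$ varies by a bounded factor, and so does $\min(y_B,1)$.

The distance $R$ is bounded below. This is clear if one height is small. Otherwise it follows from \eqref{eq:NC} when $\Gamma_\cN\ne0$, and from $R\ge|P/\Gamma_A|$ when $\Gamma_\cN=0$. Therefore $D_A\asymp\min(y_A,1)$ and $D_B\asymp\min(y_B,1)$.

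\step{Case 2: $P=0$.}
We may assume $\Gamma_A>0$. Put
\[
Y=y_A,\qquad W=x_A-x_B,\qquad h=W/Y,\qquad\kappa=-\Gamma_A/\Gamma_B>0.
\]
Then $y_B=\kappa Y$ and $S:=|z_A-\bar z_B|\asymp Y(1+|h|)$. By \eqref{eq:y},
\begin{equation}\label{eq:Ydot}
\dot Y=\frac{4\kappa\Gamma_BY^2}{R^2S^2}\big(W+O(\epsilon R)\big).
\end{equation}
For two point vortices, the behavior of $H$ under dilations gives $\sum\Gamma_k(y_k\dot x_k-x_k\dot y_k)=\frac12\sum\Gamma_k^2$. When $P=0$, this reads
\[
\Gamma_A(Y\dot W-W\dot Y)=\tfrac12(\Gamma_A^2+\Gamma_B^2).
\]
For clusters, \eqref{eq:Ydot} shows that $W\dot Y$ differs from its point-vortex value by $O(\epsilon)$. The same holds for $Y\dot W$. Indeed, the image terms in $\dot W$ change by $O(\epsilon/Y)$. So do the direct terms if $\kappa\ne1$, since then $R\gtrsim Y$. If $\kappa=1$, the direct terms cancel exactly in $W=\sum\Gamma_jx_j/\Gamma_A$. All these constants depend only on the circulations. For small $\epsilon$ we conclude that
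\[
Y^2\dot h\ge c>0.
\]

If $\kappa\ne1$ or $|h|\ge1$, then $R\asymp S$, and \eqref{eq:Ydot} gives $|\dot Y|/Y\le CY^{-2}(1+|h|)^{-3}$. If $\kappa=1$ and $|h|\le1$, the four vortices form a neutral set of diameter $O(|W|)$ in an image field with gradient $O(Y^{-2})$. Hence $|\dot W|/|W|\le CY^{-2}$.

Put $s=Y$ if $\kappa\ne1$, and $s=\min(Y,|W|)$ if $\kappa=1$. We have shown that $|d\log s/dh|\le C(1+|h|)^{-3}$ almost everywhere. This bound is integrable on $\mathbb R$, and $D_A\asymp D_B\asymp\min(s,1)$.
\end{proof}

\begin{proposition}\label{prop:NC}
Under \eqref{eq:NC}, no vortex approaches the boundary.
\end{proposition}

\begin{proof}
If the configuration is split at all times near $T$, Lemma~\ref{lem:split} bounds the heights from below. Otherwise choose a non-split time $t_1$ close to $T$. Let $\{1,2\}$ be the pair given by Lemma~\ref{lem:pair}, with $r,D$ as in Lemma~\ref{lem:flux}, and put $r_1=r(t_1)$. Let $I$ be the maximal interval starting at $t_1$ on which $r<\epsilon D$ and $r_1/2<r<2r_1$.

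\step{Step 1. On $I$ we have $r\le CD^2$, with $C$ independent of $t_1$.}
At non-split times this is Lemma~\ref{lem:pair}. Let $t$ be a split time, and let $t'$ be the supremum of the earlier non-split times. The bound holds at $t'$ by continuity, and the configuration is split on $[t',t]$. It suffices to show that $D(t)\asymp D(t')$.

One part $A$ of the splitting contains $\{1,2\}$. If $A=\{1,2\}$, apply Lemma~\ref{lem:split}. Otherwise, say $A=\{1,2,3\}$. Then $r_A\asymp D_3\asymp D$, and the coefficient of $\log D$ in \eqref{eq:E} is
\[
(\Gamma_1+\Gamma_2)^2+\Gamma_3^2-\Gamma_A^2=-2(\Gamma_1+\Gamma_2)\Gamma_3\ne0.
\]
The remaining quantities $r,D_A,D_4$ vary by bounded factors, so $D$ does too.

\step{Step 2. The pair persists.}
By Step 1 and Lemma~\ref{lem:flux}, on $I$ we have
\[
r/D\le C\sqrt{r_1},\qquad|\log(r/r_1)|\le C(T-t_1)+C\sqrt{r_1}.
\]
Both bounds tend to zero as $t_1\to T$. For $t_1$ close enough to $T$, it follows that $I=[t_1,T)$. Thus $r$ and $D$ are bounded below.

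\step{Step 3. The other two vortices.}
Only the core $\{3,4\}$ can now make the left side of \eqref{eq:E} unbounded. The computation in Lemma~\ref{lem:pair} gives $\Gamma_3\Gamma_4>0$. By \eqref{eq:y}, the function $|\Gamma_3|y_3+|\Gamma_4|y_4$ has bounded logarithmic derivative, so it is bounded below. Consequently, when $y_3$ is small, $z_3$ is separated from all other vortices and $|\dot y_3|\le Cy_3$. Hence $y_3$ is bounded below, and likewise $y_4$.
\end{proof}

\subsection{Concentration at an interior point}

If \eqref{eq:NC} fails, the four vortices gather at an interior point. A neutral group may leave this point and travel to the wall. We show that it cannot come back.

\begin{proposition}\label{prop:conc}
Suppose that $\Gamma_\cN\ne0$ and that $r_\cN/D_\cN\to0$ along a sequence $s_k\to T$. Then no vortex approaches the boundary.
\end{proposition}

\begin{proof}
\step{Step 1. The traveling group.}
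Along $s_k$ we have $P/\Gamma_\cN=y_1(1+o(1))$. So all heights tend to $y_*=P/\Gamma_\cN$, and $y_*>0$. By \eqref{eq:weak}, $\omega_t$ is Cauchy in the dual of $C_b^2$ as $t\to T$. Its limit is therefore $\Gamma_\cN(\delta_{z_*}-\delta_{\bar z_*})$ for some $z_*=x_*+iy_*$. Testing against bump functions gives the following.
\begin{itemize}
\item[$(*)$] Fix $\eta>0$. A vortex at distance at least $\eta$ from $z_*$ and from the wall belongs to a neutral set whose diameter is $o(1)$ as $t\to T$.
\end{itemize}

Take $t_n\to T$ along which one height tends to zero and each $|z_j-z_*|$ has a limit in $[0,\infty]$. The set $A$ of vortices converging to $z_*$ has circulation $\Gamma_\cN$. Its complement $G$ is neutral and has two or three elements. Hence $G$ has no proper neutral subset, and $A$ has no neutral subset. By $(*)$, all heights in $G$ tend to zero along $t_n$.

Let $[t',t'']$ be the maximal interval containing $t_n$ on which all of $G$ is at distance at least $y_*/4$ from $z_*$. It lies between two of the times $s_k$, so $t''<T$ and $t'\to T$. From now on $o(1)$ refers to $n\to\infty$. On $[t',t'']$, property $(*)$ and continuity keep $A$ within $o(1)$ of $z_*$. They also give $r_G=o(1)$ whenever some height in $G$ exceeds a fixed $\eta>0$.

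\step{Step 2. Reduction to two vortices.}
Suppose that $|G|=3$. A set meeting both $A$ and $G$ has diameter at least $y_*/5$ and contains a vortex of height at most $2y_*$, so it is not tight. The configuration is thus not split. By Lemma~\ref{lem:pair}, the like-signed pair in $G$ satisfies $r\le CD^2$. We replace it by its center. By Lemma~\ref{lem:flux}, this causes velocity errors $O(r^2/D^3)=O(D)$.

In either case we obtain two points $z_\pm$ with opposite circulations, which we normalize to $\pm1$ by rescaling time. Put $w=z_+-z_-=\alpha+i\beta$. The points obey the two-vortex equations in $\Hp$ with additional velocities that are $O(1)$ and differ by $O(|w|)$. Let $X=x_++x_--2x_*$, $Y=y_++y_-$ and $S^2=\alpha^2+Y^2$. Then
\begin{equation}\label{eq:dip}
\begin{aligned}
\dot\alpha&=\frac{Y|w|^2}{2y_+y_-S^2}+O(|w|),&\dot\beta&=O(|w|),\\
\dot X&=\frac{2\beta}{|w|^2}-\frac{\beta}{2y_+y_-}+O(1),\qquad&\dot Y&=-\frac{2\alpha}{|w|^2}+\frac{2\alpha}{S^2}+O(1).
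\end{aligned}
\end{equation}

\step{Step 3. The motion is almost horizontal.}
Put $\vartheta=\alpha/|w|$. By \eqref{eq:dip}, $\dot\vartheta\ge-C$. When $Y\ge y_*$, we have
\begin{equation}\label{eq:high}
|w|=o(1),\qquad\dot w=O(|w|),\qquad\dot Y=-2\vartheta/|w|+O(1).
\end{equation}
At $t'$ and $t''$ we have $Y\ge\frac32y_*-o(1)$, while $Y(t_n)\to0$. From $t'$ until $Y$ first equals $y_*$, we therefore have $w=w(t')(1+o(1))$ and
\begin{equation}\label{eq:descent}
\int\frac{2\vartheta}{|w|}\,dt\ge\frac{y_*}2-o(1).
\end{equation}
Hence $\vartheta(t')\ge-o(1)$. The final ascent similarly gives $\vartheta(t'')\le o(1)$. Since $\dot\vartheta\ge-C$, we get $\vartheta=o(1)$ on all of $[t',t'']$. Now \eqref{eq:descent} and its analogue at $t''$ give
\[
|w(t')|+|w(t'')|=o(t''-t').
\]
Moreover $|w|\le2|\beta|\le2Y$. Together with Step 1, this gives $|w|=o(1)$ throughout. By \eqref{eq:high}, $|\frac d{dt}(Y|w|)|\le C(1+Y|w|)$ when $Y\ge y_*$. So $Y|w|=o(1)$ throughout as well.

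\step{Step 4. A virial identity.}
Let $V=X\beta+Y\alpha$. Using \eqref{eq:dip} and $S^2=|w|^2+4y_+y_-$, we find
\[
\dot V=2-4\alpha^2\big(|w|^{-2}-S^{-2}\big)+O\big((1+|X|+Y)|w|\big).
\]
Since $|X||w|\le2|V|+2Y|w|$, Step 3 gives $\dot V\ge1-C|V|$. On the other hand, $|V|\le C|w|=o(t''-t')$ at both endpoints. These statements are incompatible for large $n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:four}}

Either \eqref{eq:NC} holds or the hypothesis of Proposition~\ref{prop:conc} holds. Propositions~\ref{prop:NC} and~\ref{prop:conc} contradict our standing assumption in the respective cases. \qed

\section{Existence of finite-time boundary collisions}\label{sec:six}

We label the vortices $z_1,\dots,z_n,z_+,z_-$, where $n=N-2$ and $z_\pm$ have circulations $\pm1$.

\begin{theorem}[Boundary collision]\label{thm:six}
Let $\Omega$ be $\Hp$ or a smooth bounded simply connected domain, and let $z_*\in\partial\Omega$ have inner unit normal $\nu$. Let $N\ge6$, $\Lambda\ge14$ and
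\[
(\Gamma_1,\Gamma_2,\Gamma_3,\Gamma_4)=(\Lambda,\Lambda,1-2\Lambda,-1),
\]
with $\Gamma_5,\dots,\Gamma_n$ arbitrary and nonzero. For every sufficiently small $T>0$, there is a solution of \eqref{eq:pv} on $[0,T)$ such that, as $t\to T$,
\begin{align*}
z_j(t)&=z_*+\nu(1+i)\sqrt{(T-t)/2}+O(T-t),\qquad j=1,2,3,\\
z_4(t)&=z_*+\nu(1-i)\sqrt{(T-t)/2}+O(T-t),
\end{align*}
and $z_\pm(t)$ lie within $O(T-t)$ of the segment $[z_1(t),z_4(t)]$. Thus these six vortices converge to $z_*$. The others converge to distinct interior points.
\end{theorem}

We first show that the dipole can be steered along any chosen itinerary. We then choose the itinerary by feedback.

\subsection{Scattering of a dipole}

Write $z_\pm=q\pm ip/2$, so that an isolated dipole has velocity $1/\bar p$. Let $Z=(z_1,\dots,z_n)$. Denote by $F(Z)$ and $H_0(Z)$ the vector field and Hamiltonian of these $n$ vortices alone. Near $z_j$ we use the variables
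\[
\zeta=\sigma+ib=\frac{q-z_j}p,\qquad\log p,\qquad\hat Z,
\]
where $\hat Z$ is $Z$ with $z_j$ replaced by $z_j+ip/\Gamma_j$. This last point is conserved by the mutual interactions of $z_j,z_+,z_-$. If only these interactions are kept, then in the time $\int|p|^{-2}dt$, and with $\Gamma=\Gamma_j$, substitution in \eqref{eq:pv} gives
\begin{equation}\label{eq:3v}
\zeta'=1+\frac{2\Gamma b-1}{\bar\zeta^2+\frac14},\qquad(\log p)'=\frac{i\Gamma}{\bar\zeta^2+\frac14}.
\end{equation}

\begin{lemma}[All directions are attained]\label{lem:scat}
For each $\Gamma\ne0$ there is a compact interval $J_\Gamma$ with the following properties. For $b_0$ in a neighborhood of $J_\Gamma$, system \eqref{eq:3v} has an orbit going from $\sigma=-\infty$ to $\sigma=+\infty$, with $b\to b_0$ at both ends. Along it, $\log p$ changes by $i\chi(b_0)$. The function $\chi$ is real and smooth, $|\chi'|\ge1$ on $J_\Gamma$, and $\chi(J_\Gamma)$ has length at least $5\pi$.
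\end{lemma}

The proof is in Appendix~\ref{app}.

\subsection{Steering the dipole}

All configurations $Z$ below lie in a fixed bounded set. We call $Z$ \emph{$\delta$-regular} if its mutual distances are at least $\delta$ and its convex hull lies in $\Omega$ at distance at least $\delta$ from $\partial\Omega$. The size of the dipole will be close to a small number $d$, and we always put
\[
\eps=d^{1/40}.
\]
An estimate holds \emph{in $C^1$} if it also holds for the first derivatives. Fix $C_0=4+\max\{|b|:b\in\bigcup_jJ_{\Gamma_j}\}$.

A \emph{fan at $z_k$ with data $(Z,d)$} is a $C^1$ curve of states, parametrized by $\theta=\arg p$ in an interval of length $4\pi$, with the following properties in the variables attached to $z_k$:
\begin{itemize}
\item $\sigma$ is a constant $S$ with $\eps^4/2\le Sd\le2\eps^4$;
\item $|b|+|\partial_\theta b|\le C_0$ and $|\partial_\theta\log|p||+d^{-1}|\partial_\theta\hat Z|\le\eps^2$;
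\item $(\hat Z,|p|)=(Z,d)$ at the midpoint.
\end{itemize}
Thus a fan consists of dipoles leaving $z_k$ in all directions.

Let $F^{jk}$ be obtained from $F$ by adding
\[
\frac{i}{\Gamma_j(\bar z_j-\bar z_k)}\ \text{ to component }j,\qquad\frac{i}{\Gamma_k(\bar z_k-\bar z_j)}\ \text{ to component }k.
\]
This amounts to replacing the coupling $\Gamma_j\Gamma_k$ of the direct interaction by $\Gamma_j\Gamma_k+1$.

\begin{lemma}[One flight]\label{lem:flight}
Consider a fan at $z_k$ with data $(Z,d)$, where $d$ is small and $Z$ is $\eps/2$-regular. Suppose that the segment $[z_k,z_j]$, of length $L$, is at distance at least $\eps^3/2$ from the other points of $Z$. Then the flow carries a subarc of the fan, in times $Ld(1+O(\eps^2))$, onto a fan at $z_j$ with data
\[
Z'=Z+Ld\big(F^{jk}(Z)+O(\eps)\big),\qquad d'=d(1+O(\eps^2)).
\]
Meanwhile $z_1,\dots,z_n$ move by $O(d/\eps)$, the dipole stays within $O(\eps^4)$ of the segment, and all mutual distances are at least $cd$.
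\end{lemma}

\begin{proof}
\step{Step 1. Free flight.}
Put $s=t/d$ and $\kappa=p/d$. Suppose that $|\kappa|\asymp1$ and that $q$ is at distance at least $R\asymp\eps^4$ from the $n$ vortices and from the boundary. In the equations for $(q,\kappa,z_1,\dots,z_n)$, every term other than $1/\bar\kappa$ is $O(d/R^3)=O(\eps^{28})$ in $C^1$. Hence, for bounded $s$, the flow is $O(\eps^{28})$-close in $C^1$ to the free flow. In the free flow, $q$ moves with velocity $1/\bar\kappa$ and the other variables are constant.

Write $z_j-z_k=Le^{i\theta_0}$, and choose $\theta_0$ so that the fan contains the arc $|\theta-\theta_0|\le\eps^6$. On this arc the initial value $\kappa_0$ of $\kappa$ satisfies $|\kappa_0|=1+O(\eps^2)$ in $C^1$. We now use the variables attached to $z_j$, in which $d\,\zeta=(q-z_j)/\kappa$. In $C^1$ with respect to $(s,\theta)$,
\begin{equation}\label{eq:free}
d\,\zeta=-\frac L{|\kappa_0|}e^{i(\theta_0-\theta)}+Sd+\frac s{|\kappa_0|^2}+O(\eps^{28}).
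\end{equation}
Stop when $\sigma=-S'$, where $S'=\eps^4/d$. Until then the dipole stays within $O(\eps^6)$ of the segment and at distance $\gtrsim\eps^4$ from its ends, so the approximation is valid. The stopping time is $s=L(1+O(\eps^2))$, and its $\theta$-derivative is bounded.

At the stopping time, \eqref{eq:free} gives
\[
b=\frac1d\Big(\frac L{|\kappa_0|}\sin(\theta-\theta_0)+O(\eps^{28})\Big)\quad\text{in }C^1.
\]
Thus $\partial_\theta b\ge L/(2d)$, and the range of $b$ contains $J_{\Gamma_j}$. Restrict to the subarc on which $b\in J_{\Gamma_j}$ and parametrize it by $b$. Since $\partial_\theta\log p=O(1)$ and $\partial_\theta\hat Z=O(\eps^{28})$,
\begin{equation}\label{eq:beam}
|\partial_b\log p|+d^{-1}|\partial_b\hat Z|=O(\eps^{27}).
\end{equation}

\step{Step 2. Passage near $z_j$.}
Let $|\zeta|\le2S'$ and $|p|\asymp d$. Besides their mutual interactions, $z_j,z_+,z_-$ are moved by a common field. Its derivatives of order $m$, with respect to all positions, are $O(\eps^{-1-m})$. In the time of \eqref{eq:3v}, this field adds $O(d^2(1+|\zeta|)/\eps^2)$ to the right sides of \eqref{eq:3v}. Also $(\hat Z/d)'=O(d/\eps)$. A unit variation of $\zeta$, $\log p$ or $\hat Z/d$ moves each vortex by $O(\eps^4)$. Therefore the full system for $(\zeta,\log p,\hat Z/d)$ differs by $O(d/\eps)$, in $C^1$, from \eqref{eq:3v} with $\hat Z$ constant.

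Fix a large constant $M$. For $|\sigma|\ge M$ and bounded $b$, use $\sigma$ as the independent variable. The unperturbed right sides and their first two $b$-derivatives are $O(\sigma^{-2})$, hence integrable. By Gr\"onwall's lemma, the perturbation changes the solution maps on $M\le|\sigma|\le S'$ by $O(S'd/\eps)=O(\eps^3)$ in $C^1$. Replacing $\pm\infty$ by $\pm S'$ changes them by $O(1/S')$. Between $\sigma=-M$ and $\sigma=M$, the orbits of Lemma~\ref{lem:scat} form a compact family, and the error is $O(d/\eps)$.

The passage from $\sigma=-S'$ to $\sigma=S'$ thus takes physical time $O(\eps^4d)$ and has the form
\[
(b,\log p,\hat Z/d)\longmapsto(b,\log p+i\chi(b),\hat Z/d)+O(\eps^3)\quad\text{in }C^1.
\]
During it, $|p|\asymp d$ and $\zeta$ stays away from $\pm i/2$. By \eqref{eq:beam} and Lemma~\ref{lem:scat}, the outgoing $\arg p$ is a monotone function of the incoming $b$. Its derivative has modulus at least $1/2$, and its range has length greater than $4\pi$. The derivatives of the outgoing $\log|p|$ and $\hat Z/d$ are $O(\eps^3)$. Hence the outgoing curve contains a fan at $z_j$, with $d'=d(1+O(\eps^2))$.

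\step{Step 3. The displacement.}
During Step 1 the $n$ vortices have velocity $F+O(d\eps^{-8})$, where $|F|\le C/\eps$ and $|DF|\le C/\eps^2$. They therefore move by $Ld(F(Z)+O(\eps))$. Passing from the variable $\hat Z$ attached to $z_k$ to the one attached to $z_j$ adds $-ip/\Gamma_k$ to component $k$ and $ip/\Gamma_j$ to component $j$. Here
\[
p=de^{i\theta_0}+O(\eps^2d)=\frac{Ld}{\bar z_j-\bar z_k}+O(\eps^2d).
\]
The variation of $\hat Z$ along the initial fan and during Step 2 is also $O(\eps^2d)$. Since $\eps^2d=O(\eps Ld)$, the formula for $Z'$ follows.
\end{proof}

\begin{proposition}[A round trip to any target]\label{prop:trip}
Consider a fan at $z_k$ with data $(Z,d)$, where $d$ is small and $Z$ is $\eps$-regular. Every state on it satisfies
\begin{equation}\label{eq:Hd}
H=H_0(Z)+\log d+O(1).
\end{equation}
Let $j\ne k$ and $\tau=2|z_j-z_k|d$. The flow carries a subarc, in times $\tau(1+O(\eps^2))$, onto a fan at $z_k$ with data
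\[
Z'=Z+\tau\big(F^{jk}(Z)+O(\eps)\big),\qquad d'=d(1+O(\eps^2)).
\]
Meanwhile $z_1,\dots,z_n$ move by $O(d/\eps)$, all mutual distances are at least $cd$, and the dipole stays within $O(\eps^3)$ of $[z_k,z_j]$ and visits the $O(\eps^3)$-neighborhoods of both ends.
\end{proposition}

\begin{proof}
The dipole contributes $\log|p|+O(d/\eps^4)$ to the energy, which gives \eqref{eq:Hd}.

If another vortex $z_l$ lies within $\eps^3$ of $[z_k,z_j]$, replace this segment by $[z_k,z_l]$ and $[z_l,z_j]$. The new segments are strictly shorter, and their directions differ from the old one by $O(\eps^2)$. Repeat with the new segments. Since only $\binom n2$ lengths are possible, the process ends after a bounded number of steps. It gives a polygonal path whose sides all have clearance at least $\eps^3$.

Apply Lemma~\ref{lem:flight} along this path and then back. Its hypotheses persist, because $Z$ changes by $O(d/\eps)$ and $d$ by a factor $1+O(\eps^2)$. In each direction, the terms $\pm ip/\Gamma_l$ at an intermediate vortex cancel up to $O(\eps^2d)=O(\eps\tau)$. The remaining terms add up to the stated displacement.
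\end{proof}

\subsection{Controlling a rapidly rotating vector}

A push in a fixed direction lengthens or shortens a rotating vector according to its phase. The next lemma turns this into a Lyapunov inequality. Put $\Psi(x)=(100x^2-1)_+^3$, a $C^2$ function.

\begin{lemma}\label{lem:rotor}
Fix $k\ge1$, $\omega>0$, $\nu_1>0$ and $\nu_0\in\mathbb R$. For complex functions $w,f$, define $e=t^{-k}|w|-1$, $\phi=\arg(w/f)$ and
\[
\tilde e=e-\frac{|f||w|^2}{\omega t^k}\Big(\nu_0\sin\phi-\frac{\nu_1e}4\sin2\phi\Big).
\]
Suppose that $|e|\le1/2$ and that, as $t\to0$,
\[
\dot w=\frac{i\omega}{\bar w}+(\nu_0-\nu_1e\cos\phi)f+o(|f|),\quad|\dot f|\le\frac{C|f|}t,\quad t^{k-1}=o(|f|),\quad t^k|f|=o(1).
\]
Then $\tilde e=e+o(1)$, and $\frac d{dt}\Psi(\tilde e)\le-\Psi(\tilde e)/t$ for small $t$.
\end{lemma}

\begin{proof}
Put $\lambda=t^{-k}|f|$, so that $1/t=o(\lambda)$. The hypotheses give
\[
\dot e=\lambda\Big(\nu_0\cos\phi-\frac{\nu_1e}2(1+\cos2\phi)+o(1)\Big),\qquad\dot\phi=\frac{\omega}{|w|^2}(1+o(1)).
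\]
The coefficient $|f||w|^2t^{-k}$ is $o(1)$, and its logarithmic derivative is $O(\lambda)$. Differentiating $\phi$ in the correction cancels the oscillating terms of $\dot e$, and all other contributions are $o(\lambda)$. Hence
\[
\frac{d\tilde e}{dt}=\lambda\Big(-\frac{\nu_1}2\tilde e+o(1)\Big).
\]
Finally, $\Psi'(x)=0$ for $|x|\le1/10$, and $x\Psi'(x)\ge\Psi(x)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:six}}

By a rigid motion and time reversal, it suffices to construct a solution on some interval $(0,T]$ that emerges from $z_*=0$, with $\nu=i$. Fix distinct points $z_5^*,\dots,z_n^*$ in an open disc contained in $\Omega$ and tangent to $\partial\Omega$ at $0$.

\step{Step 1. The target region.}
Define
\[
u=z_1-z_2,\qquad v=\frac{z_1+z_2}2-z_3,\qquad z_0=\sum_{j\le3}\Gamma_jz_j=z_3+2\Lambda v,\qquad f=\frac i{\bar z_0-\bar z_4}.
\]
With $a=\sqrt{t/2}$, put
\[
E=\big(z_0-a(1+i),\ z_4-a(-1+i),\ z_5-z_5^*,\dots,z_n-z_n^*\big),\qquad\|E\|^2=|\Rea E|^2+4|\Ima E|^2,
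\]
and let $e_u=t^{-5}|u|-1$ and $e_v=t^{-1}|v|-1$. Let $\mathcal R$ be the set of $(t,Z)$ with
\[
0<t\le2T,\qquad\|E\|\le2Mt,\qquad|e_u|,|e_v|\le1/2.
\]
We will choose $M$ large and then $T$ small.

On $\mathcal R$ we have $|f|\asymp t^{-1/2}$, and $Z$ is $ct^5$-regular. Since $\Gamma_1+\dots+\Gamma_4=0$, \eqref{eq:flat} gives
\begin{equation}\label{eq:H0}
H_0=\Big(-5\Lambda^2+2\Lambda(2\Lambda-1)+\frac12\Big)\log t+O(1)=-\gamma\log t+O(1),
\end{equation}
where $\gamma=\Lambda^2+2\Lambda-\frac12>220$.

\step{Step 2. A Lyapunov function for the averaged field.}
Let $\mu=(\mu_1,\mu_2,\mu_3)$ be a probability vector, and let a dot denote the derivative along $\partial_t+\sum_j\mu_jF^{j4}\cdot\nabla$. The vortices $z_1,z_2,z_3$ lie within $O(t)$ of $z_0$. The field acting on them from the other vortices and the boundary has gradient $O(1/t)$. The added terms in $F^{j4}$ cancel the direct interaction between $z_0$ and $z_4$, up to $O(1)$. By \eqref{eq:flat}, on $\mathcal R$,
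\begin{equation}\label{eq:avg}
\begin{aligned}
\dot z_0&=\frac1{2y_0}+\frac i{\bar z_0-z_4}+O(1),&\dot z_4&=-\frac1{2y_4}-\frac i{\bar z_4-z_0}+O(1),\\
\dot u&=\frac{2i\Lambda}{\bar u}+\frac{\mu_1-\mu_2}\Lambda f+O(1),\quad&\dot v&=\frac i{\bar v}+\Big(\frac1{2\Lambda}+\frac{\mu_3}{2\Lambda(2\Lambda-1)}\Big)f+O(1),
\end{aligned}
\end{equation}
and $\dot z_l=O(1)$ for $l\ge5$. Once $T$ is small, the implied constants do not depend on $M$.

Without the error terms, the first line is solved by $z_0=a(1+i)$, $z_4=a(-1+i)$. Write the first two components of $E$ as $\xi_1+i\eta_1$ and $\xi_2+i\eta_2$. Linearization gives, up to $O(t)$,
\[
t\dot\xi_1=-\eta_1+\frac{\xi_1-\xi_2}4,\qquad t\dot\xi_2=\eta_2-\frac{\xi_1-\xi_2}4,\qquad t\dot\eta_1=t\dot\eta_2=-\frac{\eta_1+\eta_2}4.
\]
The quadratic remainder is $O(M^2t^{3/2})$, which is absorbed for small $T$. Hence
\begin{equation}\label{eq:out}
\frac t2\frac d{dt}\|E\|^2\le\frac12|\xi|^2+|\xi||\eta|+C_1t\|E\|\le\frac34\|E\|^2+C_1t\|E\|.
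\end{equation}
Take $M=16C_1$.

Put $\phi_u=\arg(u/f)$ and $\phi_v=\arg(v/f)$, and choose
\[
\mu_3=\tfrac12(1-e_v\cos\phi_v),\qquad\mu_1-\mu_2=-\tfrac12e_u\cos\phi_u.
\]
This is admissible, since $\mu_3\in[\frac14,\frac34]$ and $|\mu_1-\mu_2|\le\frac14$. By \eqref{eq:avg}, $|\dot f|\le C|f|/t$. So Lemma~\ref{lem:rotor} applies to $u$ with $k=5$ and to $v$ with $k=1$. It defines functions $\tilde e_u,\tilde e_v$ on $\mathcal R$. Set
\[
\cW(t,Z)=\frac{\|E\|^2}{M^2t^2}+\Psi(\tilde e_u)+\Psi(\tilde e_v).
\]
By \eqref{eq:out} and Lemma~\ref{lem:rotor}, $t\dot\cW\le-\frac12\cW+\frac14$. The left side is linear in $\mu$. Therefore, at every point of $\mathcal R$, some single $j\in\{1,2,3\}$ satisfies
\begin{equation}\label{eq:lyap}
t\,(\partial_t+F^{j4}\cdot\nabla)\cW\le-\tfrac12\cW+\tfrac14.
\end{equation}
On $\mathcal R$, the fields $F^{j4}$ and the first derivatives of $\cW$ are $O(t^{-5})$, and the second derivatives of $\cW$ are $O(t^{-10})$. Moreover, $\cW\le1$ implies $\|E\|\le Mt$ and $|e_u|,|e_v|\le1/4$.

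\step{Step 3. The iteration.}
Fix $t_0\in(0,T)$. Choose $Z_0$ with $E=0$ and $e_u=e_v=0$, and put $d_0=t_0^\gamma$. Start from a fan at $z_4$ on which $b=0$, $|p|=d_0$ and $\hat Z=Z_0$. By \eqref{eq:Hd} and \eqref{eq:H0}, the energies of its states are bounded independently of $t_0$.

We construct inductively times $t_l$ and fans at $z_4$ with data $(Z_l,d_l)$ such that
\begin{equation}\label{eq:ind}
(t_l,Z_l)\in\mathcal R,\qquad\cW(t_l,Z_l)\le1,\qquad d_l\asymp t_l^\gamma,
\end{equation}
with constants independent of $l$ and $t_0$. Assume \eqref{eq:ind} with $t_l\le T$. Then $\eps_l=d_l^{1/40}=o(t_l^5)$, so $Z_l$ is $\eps_l$-regular. Choose $j$ satisfying \eqref{eq:lyap} at $(t_l,Z_l)$, apply Proposition~\ref{prop:trip}, and put $t_{l+1}=t_l+\tau$.

Since $\tau=O(t_l^\gamma)$, the segment from $(t_l,Z_l)$ to $(t_{l+1},Z_{l+1})$ lies in $\mathcal R$. Taylor's formula gives
\[
\cW(t_{l+1},Z_{l+1})\le\Big(1-\frac\tau{2t_l}\Big)\cW(t_l,Z_l)+\frac\tau{4t_l}+C\tau\eps_lt_l^{-5}+C\tau^2t_l^{-20}\le1,
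\]
because the last two terms are $o(\tau/t_l)$. As $d_{l+1}\asymp d_l$, the configuration $Z_{l+1}$ is $\eps_{l+1}$-regular. Conservation of $H$, together with \eqref{eq:Hd} and \eqref{eq:H0}, now gives $d_{l+1}\asymp t_{l+1}^\gamma$ with the original constants. This closes the induction. Since $\tau\asymp t_l^{\gamma+1/2}$, the time $T$ is passed after finitely many steps.

\step{Step 4. The limit $t_0\to0$.}
Each fan is the image of a subarc of the preceding one. A point of the last fan therefore determines a true solution, started at time $t_0$, that passes through all the fans. The relative timing errors are $O(\eps_l^2)$, so this solution reaches the $l$th fan at time $t_l+O(t_l^2)$.

For $t_0\le t\le T/2$, uniformly in $t_0$, it follows that
\[
z_1,z_2,z_3=a(1+i)+O(t),\qquad z_4=a(-1+i)+O(t),\qquad z_l=z_l^*+O(t)\quad(l\ge5).
\]
In addition, $z_\pm$ lie within $O(t)$ of $[z_1,z_4]$, and all mutual distances are at least $ct^\gamma$. On each compact subinterval of $(0,T/2]$, these solutions thus stay in a compact subset of the phase space. Along a sequence $t_0\to0$, they converge to a solution on $(0,T/2]$ with the same bounds. Time reversal completes the proof. \qed

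\subsection{A singularity without limiting positions}

\begin{theorem}\label{thm:five}
Let $\Omega=\mathbb C$, $N=5$, $\Gamma_1=\Gamma_2=\Lambda\ge14$ and $\Gamma_3\ne0$. There is a solution on a finite interval $[0,T)$ such that $z_1,z_2\to0$ and $z_3\to1$ as $t\to T$, while each of $z_\pm$ accumulates at both $0$ and $1$.
\end{theorem}

\begin{proof}
We repeat the preceding proof with fans at $z_3$ and targets $j\in\{1,2\}$. Put
\[
z_0=\frac{z_1+z_2}2,\qquad E=(z_0,z_3-1),\qquad f=\frac i{\bar z_0-\bar z_3},\qquad e_u=t^{-2}|u|-1.
\]
Define $\mathcal R$ by $\|E\|\le2Mt$ and $|e_u|\le1/2$. Along $\mu_1F^{13}+\mu_2F^{23}$ we have $\dot E=O(1)$, $|f|\asymp1$ and
\[
\dot u=\frac{2i\Lambda}{\bar u}+\frac{\mu_1-\mu_2}\Lambda f+O(t^2).
\]
Choose $\mu_1-\mu_2=-e_u\cos\phi_u$, and apply Lemma~\ref{lem:rotor} with $k=2$. For large $M$, the function $\cW=\|E\|^2/(Mt)^2+\Psi(\tilde e_u)$ satisfies the analogue of \eqref{eq:lyap}. Here $H_0=-\gamma\log t+O(1)$ with $\gamma=2\Lambda^2>220$. Steps 3 and 4 therefore apply, now with $\tau\asymp t^\gamma$.

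For small $t$, the dipole comes within $O(t)$ of both $0$ and $1$ during $[t,2t]$. This holds uniformly in $t_0$, so it passes to the limit. Reverse time, and rotate by $\pi$ to restore the point $1$.
\end{proof}

\begin{remark}[Remaining cases]
In the half-plane, the least $N$ for which finite-time boundary approach is possible is $5$ or $6$, by \cite{Y1} and Theorems~\ref{thm:four} and~\ref{thm:six}. We do not know which. Our examples also use a neutral pair in an essential way. They do not decide whether the boundary can be reached when no subset of the circulations has sum zero.
\end{remark}

\appendix
\section{The scattering angle}\label{app}

We prove Lemma~\ref{lem:scat}. The symmetry $(\Gamma,\zeta,p)\mapsto(-\Gamma,\bar\zeta,\bar p)$ allows us to assume $\Gamma>0$. We work in the half-plane $b\le0$.

\subsection{The phase portrait}

The energy and angular impulse of the three vortices show that $|p|\,|\zeta-\frac i2|^\Gamma|\zeta+\frac i2|^{-\Gamma}$ and $|p|^2(1-2\Gamma b)$ are conserved by \eqref{eq:3v}. Hence so is
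\[
\eta=\log(1-2\Gamma b)+2\Gamma\log\Big|\frac{\zeta+i/2}{\zeta-i/2}\Big|.
\]
It tends to $-\infty$ at the singular point $-i/2$, and to $+\infty$ as $b\to-\infty$, uniformly in $\sigma$. Moreover,
\begin{equation}\label{eq:b}
b'=\frac{2\sigma b\,(2\Gamma b-1)}{|\zeta^2+1/4|^2}.
\end{equation}
An equilibrium must satisfy $\sigma b=0$. If $\sigma=0$, it must also satisfy $b^2-2\Gamma b+\frac34=0$, which has no root $b\le0$. The axis $b=0$ is invariant, and on it $\sigma'=1-(\sigma^2+\frac14)^{-1}$. The only equilibria are thus $\zeta=\pm\sqrt3/2$. The point $\zeta_*=-\sqrt3/2$ is a saddle with eigenvalues $\pm\sqrt3$, and it attracts the axis orbit coming from $\sigma=-\infty$.

Every orbit in $\{\sigma<0,\ b<0\}$ with $\eta\ge0$ reaches $\sigma=0$ transversally. Indeed, $b$ decreases along it by \eqref{eq:b}. If it never reached $\sigma=0$, it would stay in a compact set avoiding $-i/2$, because $\sigma'>0$ for very negative $\sigma$. Its $\omega$-limit set would then consist of equilibria on $\sigma=0$, and there are none. The crossing is transversal since $b'=0$ there. This applies in particular to the unstable separatrix of $\zeta_*$ in $b<0$, which lies on $\eta=0$.

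For large $|\sigma|$, with $1/\sigma$ as the independent variable, the equations for $b$ and $\log p$ are smooth up to $1/\sigma=0$. So each $b_0\le0$ determines an incoming orbit, which depends smoothly on $b_0$ and has $\eta=\log(1-2\Gamma b_0)$. For $b_0<0$, this orbit reaches $\sigma=0$. By the reversing symmetry $\zeta\mapsto-\bar\zeta$, it continues to $\sigma=+\infty$ with $b\to b_0$. The modulus $|p|$ returns to its initial value, and $\chi(b_0)$ is twice the angle gained by $p$ before $\sigma=0$.

\subsection{Passage near the saddle}

Write $\eta=b\,\psi(\sigma,b)$. The function $\psi(\sigma,0)=-2\Gamma\big(1-(\sigma^2+\frac14)^{-1}\big)$ has a simple zero at $\zeta_*$. Thus $x=-\psi$ and $y=-b$ are local coordinates near $\zeta_*$, in which $\eta=xy$.

Fix a small $\delta>0$. For small $\eta>0$, the orbit enters the square $[0,\delta]^2$ at $x=\delta$ and leaves it at $y=\delta$. The angles gained before entering, and between leaving and reaching $\sigma=0$, are smooth in $\eta$ up to $\eta=0$.

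At the saddle, $y'/y=\sqrt3$ and $(\arg p)'=\Gamma$. The angle gained inside the square is therefore
\[
\Theta(\eta)=\int_{\eta/\delta}^\delta h(\eta/y,y)\frac{dy}y,
\]
where $h$ is smooth and $h(0,0)=\Gamma/\sqrt3$. Differentiation gives
\[
\eta\,\Theta'(\eta)=-h(\delta,\eta/\delta)+\eta\int_{\eta/\delta}^\delta\partial_xh(\eta/y,y)\frac{dy}{y^2}=-\frac\Gamma{\sqrt3}+O(\delta).
\]
Choosing $\delta$ small, we obtain $\eta\,d\chi/d\eta\le-\Gamma/\sqrt3$ for all small $\eta>0$. Hence both $\chi(b_0)$ and $\chi'(b_0)$ tend to $+\infty$ as $b_0\uparrow0$. A suitable compact interval just to the left of $0$ has the required properties. \qed

\end{document}
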